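\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\e}{\mathbf e}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Algebraic structures on the complement of a square-zero elliptic curve}
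\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abasheva and D\'eev proved that removing a square-zero elliptic curve with Diophantine normal bundle from a rational surface leaves a complex surface with countably many algebraic structures. We give a short proof of their theorem. The end of this surface is the quotient of a half-space in $\C^2$ by a lattice of rank three, and a primitive lattice vector gives a {\bf filling} of the end by an elliptic curve. A volume estimate for one Laurent series shows that every compactification is a modification of a filling. This estimate replaces both Enoki's classification of compactifications and the theory of Hopf surfaces. We also recover the equality of the classes of all elliptic curves in the analytic Grothendieck group.
\end{abstract}

\tableofcontents

\section{Introduction}

An {\bf algebraic structure} on a complex manifold $M$ is a complex algebraic variety $V$ with $V^{an}\simeq M$, taken up to algebraic isomorphism. When $M$ is compact, GAGA leaves room for only one. Open surfaces are less rigid, as several known constructions show (see the introduction to \cite{AD} for details).

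\begin{itemize}
\item In Serre's example, $\C^*\times\C^*$ is realized as an affine bundle over an arbitrary elliptic curve \cite{Neeman}.
\item Algebraically distinct line bundles on an affine curve have biholomorphic total spaces \cite{Jelonek}.
\item A logarithmic transformation changes an elliptic surface without changing the complement of one fiber \cite{FM}.
\end{itemize}

Abasheva and D\'eev found a family of surfaces for which all the algebraic structures can be listed. Our purpose is to give a simpler proof of their result.

\begin{thm}[\cite{AD}; Theorem \ref{main} and Corollary \ref{nine-points} below]\label{thmA}
\leavevmode
\begin{enumerate}
\item Let $X$ be a smooth compact rational surface and $E\subset X$ a smooth elliptic curve of square zero with Diophantine normal bundle. Then the set of algebraic structures on $X-E$ is countably infinite.
\item This applies to the blow-up $X$ of $\P^2$ in almost any nine points, with $E$ the strict transform of the cubic through them. For almost any nine points, moreover, each algebraic structure is the complement of the strict transform of a smooth cubic in a blow-up of nine points on that cubic, and different structures have non-isogenous cubics.
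\end{enumerate}
\end{thm}

The Diophantine condition (Definition \ref{diophantine}) is the meaning given to ``sufficiently general'' in \cite{AD}. Its role, there and here, is to provide a holomorphic tubular neighbourhood of $E$ through Arnold's theorem.

\medskip

The harder half of Theorem \ref{thmA} is the upper bound, for which one must control all compactifications of $X-E$. In \cite{AD} this rests on Enoki's classification of the compactifications of a degree-zero line bundle over an elliptic curve \cite{Enoki}. It is followed by a count of embeddings into primary and secondary Hopf surfaces, based on Kodaira's description of those surfaces, and by a rigidity lemma for tubular neighbourhoods. The Enriques--Kodaira classification then shows that the new surfaces are rational.

We use none of these results. A punctured neighbourhood of $E$ has the form $\{\Im w>0\}/\Gamma$, where $\Gamma$ is a lattice in $\C\times\R\subset\C^2$. As in Dehn filling, we can close it up by declaring a primitive vector $\gamma\in\Gamma$ to be the loop around the curve at infinity. This gives a compact surface $X_\gamma$. Now take any normal crossing compactification and expand the flat coordinates of the end in Laurent series near its boundary. The volume of the end grows linearly, and this forces all boundary loops to be multiples of a single $\gamma$. It also forces the polar parts of the series to patch to a holomorphic function on the end, and such a function is constant. So the compactification maps holomorphically to $X_\gamma$ (Theorem \ref{extension}). Apart from Arnold's theorem, only textbook facts about surfaces are needed.

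\medskip

Theorem \ref{extension} and its proof are the new ingredient; several other ideas are borrowed. The surfaces $X_\gamma$ are the Hopf transforms of \cite{AD} written in other coordinates. From that paper we also take the use of $b_1$ in proving rationality, the use of the boundary curve to tell structures apart, and the outline of the arguments for Proposition \ref{blow-up} and Theorem \ref{thmB}. Koike and Uehara \cite{KU} proved Lemma \ref{constant}, and they used the flat $2$-form and its volume in gluing K3 surfaces. The curves we add at infinity are the elliptic quotients of the group $\C^2/\Gamma$, studied for instance by Winkelmann \cite{Winkelmann}. Cylindrical ends are also closed up by elliptic curves in the theory of gravitational instantons \cite{CW}. Reading the order of a pole from an integral of a volume form is a classical device; compare \cite{Sakai}.

\medskip

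Since the added curves are explicit, the second theorem of \cite{AD} follows in a few lines.

\begin{thm}[\cite{AD}; Proposition \ref{K0} below]\label{thmB}
The class of an elliptic curve in the analytic Grothendieck group $K_0^{an}$ does not depend on the curve.
\end{thm}

In Section \ref{fillings-section} we construct the fillings and show that they account for all compactifications. In Section \ref{rational-section} we prove that fillings of a rational surface are rational and deduce Theorem \ref{thmA}. Section \ref{K0-section} contains the proof of Theorem \ref{thmB}.

\section{Fillings}\label{fillings-section}

\subsection{The end of the surface}

\begin{definition}\label{diophantine}
A line bundle $N$ of degree zero on an elliptic curve $E$ is {\bf Diophantine} if there are $C,\alpha>0$ such that $d(\O_E,N^{\otimes n})\geq Cn^{-\alpha}$ for all $n\geq1$. Here $d$ is a flat metric on the torus $\Pic^0(E)$.
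\end{definition}

Such bundles are non-torsion, and they form a subset of full measure in $\Pic^0(E)$ \cite[Sect.\:1]{KU}.

\begin{theorem}[Arnold {\cite[Thm.\:4.3.1]{Arnold}}]\label{arnold}
Let $E$ be a smooth elliptic curve on a smooth complex surface. If its normal bundle $N$ is Diophantine, then there is a biholomorphism from a neighbourhood of $E$ to a neighbourhood of the zero section in $\Tot(N)$ which takes $E$ to the zero section.
\end{theorem}

\subsubsection{}\label{model}
Throughout this section $X$ is a smooth compact connected surface, $E\subset X$ is a smooth elliptic curve with Diophantine normal bundle $N$, and $M=X-E$. We write $\e(x)=\exp(2\pi ix)$.

Let $E=\C/(\Z+\Z\tau)$ with $\Im\tau>0$. The bundle $N$ is unitary flat, so $\Tot(N)$ is the quotient of $\C^2$ by
$$
(z,y)\sim(z+1,\e(a)y)\sim(z+\tau,\e(b)y)
$$
for some $a,b\in\R$. As $N$ is non-torsion, $a$ and $b$ are not both rational. After rescaling $y$, Theorem \ref{arnold} identifies $\{|y|<1\}$ with a neighbourhood of $E$ in $X$. The substitution $y=\e(w)$ turns the punctured neighbourhood into
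$$
U=\{(z,w)\in\C^2:\Im w>0\}/\Gamma\ \subset\ M,
$$
where $\Gamma$ is the lattice in $\C\times\R$ with basis
$$
v_0=(0,1),\qquad v_1=(1,a),\qquad v_2=(\tau,b).
$$
The function $u=\Im w$, the form $\Omega=dz\wedge dw$ and the Euclidean volume all descend to $U$. Put $U_T=\{u>T\}$. The set $U$ is the product of a real $3$-torus and the half-line $u>0$, and $\pi_1(U)=\Gamma$. We record two properties.
\begin{enumerate}
\item[(a)] The sets $U_T$ are connected. Their complements in $M$ are compact, and every compact subset of $M$ lies in one of these complements.
\item[(b)] The volume of $\{0<u<T\}$ is a constant multiple of $T$.
\end{enumerate}

\begin{lemma}[{cf.\ \cite[Lemma 2.2]{KU}}]\label{constant}
Every holomorphic function on $U_T$, $T\geq0$, is constant.
\end{lemma}
\begin{proof}
The level sets of $u$ are compact. So for fixed $w$ the function is bounded and entire in $z$, and therefore it depends only on $w$. Its periods $1,a,b$ generate a dense subgroup of $\R$, so it is constant.
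\end{proof}

\subsection{Filling along a lattice vector}

\subsubsection{}\label{coordinates}
Let $\Gamma^+$ be the countable set of primitive vectors $\gamma\in\Gamma$ with $w(\gamma)>0$. Given $\gamma\in\Gamma^+$, take the linear coordinates
$$
s=\frac{w}{w(\gamma)},\qquad \zeta=z-z(\gamma)s .
$$
In the coordinates $(\zeta,s)$ we have $\gamma=(0,1)$, and $\Gamma$ is still a lattice in $\C\times\R$. Complete $\gamma$ to a basis of $\Gamma$ by vectors $(\omega_1,a_1)$ and $(\omega_2,a_2)$. Then $\omega_1,\omega_2$ are independent over $\R$. Setting $t=\e(s)$, we see that $U$ is the quotient of $\C\times\{0<|t|<1\}$ by the two maps
$$
(\zeta,t)\mapsto(\zeta+\omega_j,\ \e(a_j)t).
$$
The quotient $W_\gamma$ of $\C\times\{|t|<1\}$ by the same maps is a flat disc bundle. It is the union of $U$ and the elliptic curve $E_\gamma=\C/\zeta(\Gamma)$.

\begin{definition}
The {\bf filling} of $M$ along $\gamma$ is the surface $X_\gamma=M\sqcup E_\gamma$ obtained by gluing $M$ and $W_\gamma$ along $U$.
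\end{definition}

The surface $X_\gamma$ is Hausdorff, since $u$ separates the points of $E_\gamma$ from those of $M$, and it is compact by \ref{model}(a). The curve $E_\gamma$ has square zero. The form $\Omega$ is a non-zero multiple of $d\zeta\wedge dt/t$, so it has a simple pole along $E_\gamma$. Note that $X_{v_0}=X$.

\subsubsection{}\label{periods}
For $\delta\in\Gamma$ we have $w(\gamma)\zeta(\delta)=z(\delta)w(\gamma)-z(\gamma)w(\delta)=\det(\delta,\gamma)$. Hence
$$
E_\gamma\simeq\C/\det(\Gamma,\gamma).
$$
Put $\sigma=a\tau-b$, so that
$$
\det(v_1,v_0)=1,\qquad\det(v_2,v_0)=\tau,\qquad\det(v_2,v_1)=\sigma .
$$
For every integer $n>-a$ the vector $nv_0+v_1$ lies in $\Gamma^+$, and
\begin{equation}\label{sequence}
E_{nv_0+v_1}\simeq\C/\big(\Z+\Z(n\tau+\sigma)\big).
\end{equation}
As $n\to\infty$, the imaginary part of $n\tau+\sigma$ tends to infinity, and so does the $j$-invariant. Thus {\em the curves $E_\gamma$ fall into infinitely many isomorphism classes}.

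\subsection{Compactifications}

\begin{theorem}\label{extension}
Let $Y$ be a smooth compact complex surface and $D\subset Y$ a curve with normal crossings. Then every biholomorphism $Y-D\to M$ extends to a holomorphic map $Y\to X_\gamma$ for some $\gamma\in\Gamma^+$.
\end{theorem}

\begin{proof}
Identify $Y-D$ with $M$. By \ref{model}(a), the sets $U_T\cup D$ form a basis of neighbourhoods of $D$. Hence $u$ tends to $+\infty$ along $D$. Also $D$ is connected, being the intersection of the nested connected compact sets $\overline{U_T}$.

\medskip

{\bf Step 1: local form.} Around a point of $D$ choose a coordinate bidisc $B\subset U\cup D$ in which $D$ is $\{t_2=0\}$ or $\{t_1t_2=0\}$. Put $B^*=\{t_1t_2\neq0\}$ and $t_j=\e(s_j)$. Lift the inclusion $B^*\subset U$ to the universal covers. Replacing $s_j$ by $s_j+1$ translates the lift by a vector $\gamma_j\in\Gamma$, the class of a loop around $\{t_j=0\}$. Therefore
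$$
(z,w)=s_1\gamma_1+s_2\gamma_2+(g,k)
$$
with $g$ and $k$ single-valued and holomorphic on $B^*$. Put $c_j=w(\gamma_j)\in\R$. If $\{t_1=0\}$ is not part of $D$, then $\gamma_1=0$ and $c_1=0$.

The inequality $\Im w>0$ says that $|\e(k)|<|t_1|^{-c_1}|t_2|^{-c_2}$. So $\e(k)$ is meromorphic on $B$, and it is the product of a unit and a monomial in $t_1^{\pm1},t_2^{\pm1}$. The monomial is trivial, because $\e(k)$ has a logarithm on $B^*$. Hence $k$ is holomorphic on $B$. Since $u\to+\infty$ along $D$, it follows that $c_j>0$ whenever $\{t_j=0\}\subset D$. Replacing $t_2$ by $t_2\e(k/c_2)$ and shrinking $B$, we may assume that $k=0$. Then
\begin{equation}\label{local}
z=z(\gamma_1)s_1+z(\gamma_2)s_2+g,\qquad w=c_1s_1+c_2s_2,
\end{equation}
and $B^*$ is given by $\Im s_1,\Im s_2>R$ for some $R>0$.

\medskip

{\bf Step 2: volume.} Expand $g=\sum g_{mn}t_1^mt_2^n$, where $m,n\in\Z$. By (\ref{local}) we have $\Omega=f\,ds_1\wedge ds_2$, where
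$$
f=\sum f_{mn}t_1^mt_2^n=\det(\gamma_1,\gamma_2)+2\pi i\sum(mc_2-nc_1)\,g_{mn}t_1^mt_2^n .
$$
The part of $B^*$ where $R<\Im s_1,\Im s_2<T$ is a subset of $\{0<u<(c_1+c_2)T\}$, so its volume is $O(T)$ by \ref{model}(b). This volume is the integral of $|f|^2$ in the coordinates $s_1,s_2$. Parseval's identity gives
$$
\sum|f_{mn}|^2I_m(T)I_n(T)=O(T),\qquad\text{where}\quad I_m(T)=\int_R^Te^{-4\pi mx}\,dx .
$$
Each $I_m$ is positive and increasing. The product $I_mI_n$ grows quadratically if $m=n=0$, and exponentially if $\min(m,n)<0$. So $f_{mn}=0$ in both cases, which means that
\begin{gather}
\det(\gamma_1,\gamma_2)=0,\label{parallel}\\
g_{mn}=0\quad\text{if }\min(m,n)<0\text{ and }mc_2\neq nc_1.\label{polar}
\end{gather}

{\bf Step 3: the vector $\gamma$.} By (\ref{parallel}) we have $\gamma_1=(c_1/c_2)\gamma_2$. Thus the loops around two crossing branches of $D$ span the same ray in $\C\times\R$. This ray is locally constant along $D$, hence constant. Let $\gamma\in\Gamma^+$ be the primitive vector on it. In every bidisc, $\gamma_j=d_j\gamma$ with integers $d_1\geq0$ and $d_2>0$. By (\ref{local}), the coordinates of \ref{coordinates} become
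\begin{equation}\label{map}
\zeta=g,\qquad t=t_1^{d_1}t_2^{d_2}.
\end{equation}
It remains to show that $g$ is holomorphic on $B$.

\medskip

{\bf Step 4: the polar part.} Let $h$ be the sum of the terms of $g$ with $\min(m,n)<0$. Then $\zeta-h$ is holomorphic on $B$. By (\ref{polar}), each non-zero term of $h$ has $(m,n)=-\rho(c_1,c_2)$ for some $\rho>0$, and so it is a multiple of $\e(-\rho w)$.

Let $q\in B$ be a smooth point of $D$, lying on the branch $\{t_j=0\}$. By (\ref{local}), a branch of $\xi=\e(w/c_j)$ is a local equation of $D$ at $q$. Near $q$, the function $h$ is a series in {\em negative} integer powers of $\xi$. If we pass to another bidisc containing $q$, then $\zeta$ and $w$ change by additive constants, and $\xi$ changes by a constant factor. So the difference of the two functions $h$ is a series in negative powers of $\xi$ which extends holomorphically across $\xi=0$. Such a series is zero.

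Thus two of the functions $h$ agree near every smooth point of $D$ common to their bidiscs. By the identity theorem they also agree near a common node. Since $D$ is compact, they patch to a holomorphic function on a punctured neighbourhood of $D$, and hence on some $U_T$. This function is constant by Lemma \ref{constant}. The series $h$ have no constant term, so they all vanish.

Now (\ref{map}) defines a holomorphic map $B\to W_\gamma$ extending the inclusion $B^*\subset U$. These maps, together with the identity of $M$, give the required map $Y\to X_\gamma$.
\end{proof}

\section{Rational surfaces}\label{rational-section}

We keep the notation of Section \ref{fillings-section}, and from now on $X$ is rational.

\subsection{Algebraic structures}

\subsubsection{}\label{classical}
We recall three classical facts about a smooth compact complex surface $S$ \cite[Ch.\:IV, Sects.\:2 and 6; Ch.\:VI, Sect.\:3]{BHPV}.
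\begin{itemize}
\item If $b_1(S)$ is even, then $b_1=2q$ and $b^+=2p_g+1$.
\item If $S$ carries a line bundle of positive square, then $S$ is projective.
\item (Castelnuovo) If $S$ is projective and $q=P_2=0$, then $S$ is rational.
\end{itemize}

\begin{proposition}\label{rational}
Every filling $X_\gamma$ is a projective rational surface.
\end{proposition}
\begin{proof}
In the exact sequence
$$
H_2(X,\Q)\to H_2(X,M;\Q)\simeq\Q\to H_1(M,\Q)\to H_1(X,\Q)=0,
$$
the first map is intersection with $E$. It is non-zero on a hyperplane section, so $b_1(M)=0$. Every loop in $X_\gamma$ can be moved off $E_\gamma$, hence $b_1(X_\gamma)=0$.

By Lemma \ref{constant}, a holomorphic section of $K_{X_\gamma}^{\otimes m}$, $m\geq1$, restricts on $U$ to a constant multiple of $\Omega^{\otimes m}$. The constant is zero because $\Omega$ has a pole along $E_\gamma$. So $p_g=P_2=0$.

By \ref{classical} we get $q=0$ and $b^+=1$, so some integral class has positive square. It is the class of a line bundle, since $H^2(X_\gamma,\O)=0$. Hence $X_\gamma$ is projective, and it is rational by Castelnuovo's criterion.
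\end{proof}

\begin{theorem}\label{main}
The algebraic structures on $M$ are exactly the quasi-projective surfaces $V_\gamma=X_\gamma-E_\gamma$, $\gamma\in\Gamma^+$. If $V_\gamma\simeq V_\delta$ as algebraic varieties, then $E_\gamma\simeq E_\delta$. The set of algebraic structures on $M$ is countably infinite.
\end{theorem}
\begin{proof}
Each $V_\gamma$ is an algebraic structure on $M$ by Proposition \ref{rational}. Conversely, let $V$ be a variety with $V^{an}\simeq M$. It is a smooth surface. By Nagata's compactification theorem and resolution of singularities, $V=Y-D$, where $Y$ is a smooth projective surface and $D$ is a curve with normal crossings. Theorem \ref{extension} gives a holomorphic map $Y\to X_\gamma$, which is algebraic by Chow's theorem. It restricts to a bijective morphism $V\to V_\gamma$ of smooth complex varieties, and such a morphism is an isomorphism.

An isomorphism $V_\gamma\to V_\delta$ is a birational map from $X_\gamma$ to $X_\delta$. A birational map of smooth projective surfaces contracts only rational curves, so it takes $E_\gamma$ birationally onto a curve. This curve does not meet $V_\delta$, since the inverse map sends $V_\delta$ to $V_\gamma$. So it is $E_\delta$.

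Finally, $\Gamma^+$ is countable, and by \ref{periods} the curves $E_\gamma$ fall into infinitely many isomorphism classes.
\end{proof}

This proves the first part of Theorem \ref{thmA}.

\subsection{Blow-ups of the plane}

In this subsection $X$ is the blow-up of $\P^2$ in nine points $p_1,\dots,p_9$ of a smooth cubic, and $E$ is the strict transform of the cubic. Thus $K_X=-E$ and $N=\O_E(3H-p_1-\dots-p_9)$, where $H$ is the class of a line. We still assume that $N$ is Diophantine.

\begin{proposition}\label{blow-up}
Every $X_\gamma$ is a blow-up of $\P^2$ in nine points, possibly infinitely near, and $E_\gamma$ is the strict transform of a smooth cubic through them. If $X$ contains no $(-2)$-curves, then the nine points are distinct.
\end{proposition}
\begin{proof}
Take a meromorphic $2$-form on $X$ with divisor $-E$. On $U$ it is a constant multiple of $\Omega$ by Lemma \ref{constant}, so on $X_\gamma$ its divisor is $-E_\gamma$. Hence $K_{X_\gamma}^2=0$. By adjunction, a smooth rational curve $C\subset X_\gamma$ satisfies $C^2=C\cdot E_\gamma-2\geq-2$, with equality only if $C\subset M$.

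The rational surface $X_\gamma$ is obtained from a Hirzebruch surface $\F_n$ by eight blow-ups. The bound on $C^2$ shows that $n\leq2$, and that for $n=2$ no point of the negative section is blown up. A blow-up of $\F_0$ in a point, or of $\F_2$ in a point off the negative section, is also a blow-up of $\F_1$. So in all cases $X_\gamma$ is obtained from $\P^2$ by nine blow-ups.

The image of $E_\gamma$ in $\P^2$ is a cubic of geometric genus one, hence smooth. Each centre lies on the image of $E_\gamma$, because an anticanonical curve meets every $(-1)$-curve. If some centres are infinitely near, there is a smooth rational curve of square at most $-2$. It is then a $(-2)$-curve contained in $M\subset X$.
\end{proof}

\begin{lemma}\label{isogeny}
If $\tau$ and $\sigma$ are algebraically independent over $\Q$, then the curves $E_\gamma$, $\gamma\in\Gamma^+$, are pairwise non-isogenous.
\end{lemma}
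\begin{proof}
By \ref{periods}, the determinant identifies $\Lambda^2\Gamma_\Q$ with $\Q+\Q\tau+\Q\sigma$, and the period lattice of $E_\gamma$ spans the plane $\Pi_\gamma=\Gamma_\Q\wedge\gamma$. This plane determines $\gamma\in\Gamma^+$. An isogeny $E_\gamma\to E_\delta$ gives $\lambda\in\C^*$ with $\lambda\Pi_\gamma=\Pi_\delta$. Choose a basis $\ell_1,\ell_2$ of $\Pi_\gamma$ and put $\ell_j'=\lambda\ell_j$. View these four numbers as rational linear forms in three variables, evaluated at $(1,\tau,\sigma)$. By algebraic independence, $\ell_1\ell_2'=\ell_2\ell_1'$ holds as an identity of forms. Since $\ell_1$ does not divide $\ell_2$, it divides $\ell_1'$. So $\lambda\in\Q$, whence $\Pi_\gamma=\Pi_\delta$ and $\gamma=\delta$.
\end{proof}

\begin{corollary}\label{nine-points}
The second part of Theorem \ref{thmA} holds. Moreover, for almost any nine points, $\gamma\mapsto V_\gamma$ is a bijection from $\Gamma^+$ to the set of algebraic structures on $M$.
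\end{corollary}
\begin{proof}
Almost any nine points lie on a unique cubic, which is smooth and has transcendental $\tau$. Fix such a cubic. The map $E^9\to\Pic^0(E)$ sending $(p_1,\dots,p_9)$ to $N$ is a translate of a surjective homomorphism of tori, so preimages of null sets are null. Almost every $N$ is Diophantine, and $\sigma=a\tau-b$ is transcendental over $\Q(\tau)$ for all but countably many $N$.

A $(-2)$-curve on $X$ is disjoint from $E$, so it gives a non-trivial relation $dH\sim\sum m_ip_i$ on $E$. Each of these countably many relations holds only on a null subset of $E^9$. The claims now follow from Theorem \ref{main}, Proposition \ref{blow-up} and Lemma \ref{isogeny}.
\end{proof}

\subsubsection{}
We used the Diophantine condition only to know that $N$ is non-torsion and that $E$ has a holomorphic tubular neighbourhood. Filip and Tosatti \cite{FT} showed that the first property does not imply the second, even for blow-ups of nine points. Our method leaves the following question untouched.

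\begin{problem}
How many algebraic structures does $X-E$ have when $N$ is non-torsion and $E$ has no holomorphic tubular neighbourhood?
\end{problem}

\section{Analytic Grothendieck group}\label{K0-section}

\stepcounter{subsection}

\begin{definition}[\cite{AD}]
The group $K_0^{an}$ has a generator $[V]$ for each complex algebraic variety $V$. The relations are $[V]=[Z]+[V-Z]$ for closed subvarieties $Z\subset V$, and $[V]=[V']$ whenever $V$ and $V'$ are biholomorphic.
\end{definition}

\begin{proposition}\label{K0}
If $E$ and $E'$ are elliptic curves, then $[E]=[E']$ in $K_0^{an}$.
\end{proposition}
\begin{proof}
Embed $E=\C/(\Z+\Z\tau)$ as a plane cubic. Choose $a>0$ and $b\in\R$ such that the bundle $N$ of \ref{model} is Diophantine. The bundle $\O_E(3H)\otimes N^{-1}$ has degree nine, so it has a section with nine distinct zeros. Blowing them up gives a surface $X$ in which $E$ has normal bundle $N$.

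Take $\gamma=v_1$. By Proposition \ref{blow-up}, both $X$ and $X_\gamma$ have class $[\P^2]+9[\mathbb A^1]$. Since $X-E$ and $X_\gamma-E_\gamma$ are biholomorphic, $[E]=[E_\gamma]$. By (\ref{sequence}) we have $E_\gamma\simeq\C/(\Z+\Z\sigma)$ with $\sigma=a\tau-b$.

As $(a,b)$ varies, $\sigma$ runs over a set of full measure in the upper half-plane. The same is true for $E'$, and two sets of full measure have a common point.
\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[AD24]{AD} A.~Abasheva, R.~D\'eev, {\em Complex surfaces with many algebraic structures}, Int. Math. Res. Not. 2024, no.~9, 7379--7400; arXiv:2303.10764.

\bibitem[Arn76]{Arnold} V.~I.~Arnold, {\em Bifurcations of invariant manifolds of differential equations and normal forms of neighborhoods of elliptic curves}, Funct. Anal. Appl. 10 (1976), 249--259.

\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, {\em Compact complex surfaces}, 2nd ed., Springer, 2004.

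\bibitem[CW26]{CW} Y.~Chen, C.~Wei, {\em ALH gravitational instantons and rational surfaces}, arXiv:2609.26439.

\bibitem[Eno82]{Enoki} I.~Enoki, {\em On compactifiable complex analytic surfaces}, Invent. Math. 67 (1982), 189--211.

\bibitem[FM94]{FM} R.~Friedman, J.~Morgan, {\em Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem[FT26]{FT} S.~Filip, V.~Tosatti, {\em Nonlinearizable embeddings of elliptic curves in rational surfaces}, arXiv:2605.04160.

\bibitem[Jel15]{Jelonek} Z.~Jelonek, {\em Simple examples of affine manifolds with infinitely many exotic models}, Adv. Math. 284 (2015), 112--121.

\bibitem[KU19]{KU} T.~Koike, T.~Uehara, {\em A gluing construction of K3 surfaces}, arXiv:1903.01444.

\bibitem[Nee89]{Neeman} A.~Neeman, {\em Ueda theory: theorems and problems}, Mem. Amer. Math. Soc. 81 (1989), no.~415.

\bibitem[Sak77]{Sakai} F.~Sakai, {\em Kodaira dimensions of complements of divisors}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 239--257.

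\bibitem[Win04]{Winkelmann} J.~Winkelmann, {\em A splitting criterion for two-dimensional semi-tori}, J. Lie Theory 14 (2004), 555--561.

\end{thebibliography}

\end{document}
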